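\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem, indentfirst, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\dbar}{\bar\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Omegabar}{\overline{\Omega}}

\begin{document}

\title{\bf A short proof of the sharp pointwise estimate for $\bar\partial$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords. Canonical solution, $\bar\partial$ equation, mean value inequality, bounded symmetric domain, Bergman kernel, Bergman metric}
\footnotetext{Mathematics Subject Classification. Primary 32W05; Secondary 32A25, 32M15}}

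\begin{abstract}
Dong, Li and Treuer showed that when $f$ is bounded in the Bergman metric, the canonical solution to $\bar\partial u=f$ is dominated pointwise by the $L^1$-norm of the Bergman kernel. Their theorem covers the polydisc, the Cartan classical domains and smoothly bounded strictly convex domains. We give a short proof based on one elementary mean value inequality. On a bounded symmetric domain in $\mathbb C^n$, the estimate is this inequality after a change of variables, and it holds with the constant $16n^2$. On a strictly convex domain, we combine the inequality with a weight made from the Bergman kernel itself.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain, and let $A^2(\Omega)$ be its space of square integrable holomorphic functions. If the Cauchy--Riemann equation $\dbar u=f$ has a solution in $L^2(\Omega)$, then it has exactly one orthogonal to $A^2(\Omega)$, the canonical solution. H\"ormander \cite{Hor} bounded the $L^2$-norm of this solution by that of $f$. Pointwise bounds depend much more on the domain. Bounded data admit bounded solutions on smoothly bounded strictly pseudoconvex domains, by the integral formulas of Henkin and of Grauert and Lieb (see \cite{Ran}), while Sibony \cite{Sib} showed that this can fail on weakly pseudoconvex ones.

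\bigskip

This paper concerns data that are bounded in the Bergman metric. Write $K(z,w)$ for the Bergman kernel of $\Omega$, $g$ for the Bergman metric, and $B(z;X)$ for the $g$-length of a vector $X\in\CC^n$ at $z$. For $f=\sum_j f_j\,d\bar z_j$, put
$$
|f|_g(z):=\sup\Big\{\Big|\sum_{j=1}^n f_j(z)\overline{X_j}\Big| : B(z;X)\le 1\Big\},
\qquad \|f\|_{g,\infty}:=\esssup_{\Omega}|f|_g .
$$
On the unit ball, Berndtsson \cite{Be97, Be01} proved that the canonical solution satisfies $|u(z)|\le C\|f\|_{g,\infty}\log\frac{2}{1-|z|}$; see also Schuster and Varolin \cite{SV}. Dong, Li and Treuer found the following generalization and showed that it is sharp on the Cartan classical domains. As in their paper, a strictly convex domain is one that has a defining function with definite real Hessian.

\begin{theorem}[{\cite[Theorem 1.2]{DLT}}]\label{main}
Suppose that $\Omega\subset\CC^n$ is the polydisc, a Cartan classical domain or a smoothly bounded strictly convex domain. If $f$ is a $\dbar$-closed $(0,1)$-form and $\|f\|_{g,\infty}<\infty$, then $\dbar u=f$ has a canonical solution, and
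\begin{equation}\label{pointwise}
|u(a)|\le C\|f\|_{g,\infty}\int_\Omega |K(a,w)|\,dv_w,\qquad a\in\Omega,
\end{equation}
where $C$ depends only on $\Omega$.
\end{theorem}

The proof in \cite{DLT} estimates the average of $|u|$ over a small Bergman ball by duality and weighted $L^2$-methods. It relies on the shape and volume of Bergman balls in convex domains \cite{Mc, NP, NT} and on a comparison of Bergman kernels with nearby poles \cite{IY}. It also needs the length of $\partial\log K$, which is computed type by type from Hua's formulas \cite{Hua}, and, for strictly convex domains, support functions and Forelli--Rudin type integrals.

Our proof needs none of these steps. It rests on the inequality
\begin{equation}\label{mean}
\Big|\,v(D)\,u(a)H(a)-\int_D uH\,dv\,\Big|\le 16n^2\,\|\dbar u\|_{g,\infty}\int_D|H|\,dv,
\end{equation}
in which $\Omega$ is convex, $D\subset\Omega$ is convex and circular with center $a$, and $H$ is holomorphic. The point is that $D$ may reach the boundary of $\Omega$. On a symmetric domain we take $D=\Omega$ and let $H$ be a multiple of the Jacobian of an automorphism. Then \eqref{mean} turns into \eqref{pointwise}.

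\bigskip

\noindent{\bf Remarks.}

\begin{enumerate}[label=(\roman*)]
\item The proof gives \eqref{pointwise} with $C=16n^2$ on every bounded symmetric domain in its circular realization, including the reducible and the exceptional ones.

\item Beyond textbook facts, the proof quotes two theorems, both also used in \cite{DLT}: the Donnelly--Fefferman estimate and the boundary expansion of the Bergman kernel. On symmetric domains, the first serves only to show that an $L^2$ solution exists, and the second is not used.

\item Moving a formula from the origin to other points by automorphisms is a classical device. Explicit formulas for minimal solutions on the ball and the polydisc go back to Charpentier \cite{Ch}, and Affane \cite{Af} constructed integral solution operators on Cartan domains.

\item On strictly convex domains we keep the idea of \cite{Be01, DLT} of comparing $u$ with a solution adapted to a weight of size about $|K(\cdot,a)|$. Our weight is $(1+|K(\cdot,a)|^2)^{1/2}$. It requires no support function, and no integral has to be computed. As we explain at the end of the paper, it also gives \eqref{pointwise} for the canonical solution on every smoothly bounded strictly pseudoconvex domain.
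\end{enumerate}

Section 2 contains a lemma on the Bergman metric of a convex domain and the proof of \eqref{mean}. In Section 3, we obtain Theorem \ref{main} as the combination of Theorems \ref{symmetric} and \ref{convex}.

\section{Bergman kernel and metric}

We write $v$ for Lebesgue measure, $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\DD$ for the unit disc, and
$$
P[u](z)=\int_\Omega K(z,w)u(w)\,dv_w
$$
for the Bergman projection. We also set $K(z):=K(z,z)$, $\partial_X:=\sum_j X_j\,\partial/\partial z_j$ and $\dbar_X:=\sum_j\overline{X_j}\,\partial/\partial\bar z_j$, so that $B(z;X)^2=\partial_X\dbar_X\log K(z)$. Recall (see \cite{JP}) that $|h(z)|\le K(z)^{1/2}\|h\|$ for $h\in A^2(\Omega)$, and that
\begin{equation}\label{extremal}
K(z)^{1/2}B(z;X)=\sup\big\{|\partial_Xh(z)| : h\in A^2(\Omega),\ \|h\|\le1,\ h(z)=0\big\}.
\end{equation}

Up to the values of the constants, the next lemma is known; see \cite{NP} for (i) and \cite{Zi} for (ii). We give a direct proof. Its last step is Lu Qi-Keng's classical comparison of the Bergman and Carath\'eodory metrics.

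\begin{lem}\label{metric}
Let $\Omega\subset\CC^n$ be a bounded convex domain, $z\in\Omega$ and $X\in\CC^n$.
\begin{enumerate}[label=(\roman*)]
\item If $z+\DD X\subset\Omega$, then $B(z;X)\le 4n$.
\item In all cases, $|\partial_X\log K(z)|\le 8n\,B(z;X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $z+\DD X\subset\Omega$. Let $t=1/(2n)$, and let $h\in A^2(\Omega)$ with $\|h\|\le1$. For each $\lambda\in\DD$, the function
$$
w\mapsto h\big((1-t)w+t(z+\lambda X)\big)
$$
is defined on $\Omega$ by convexity, and its norm is at most $(1-t)^{-n}\le2$. Evaluation at $w=z$ gives $|h(z+t\lambda X)|\le 2K(z)^{1/2}$. By Cauchy's estimate in $\lambda$,
\begin{equation}\label{cauchy}
|\partial_Xh(z)|\le 4n\,K(z)^{1/2}.
\end{equation}
In view of \eqref{extremal}, this proves (i).

For (ii), let $X\neq0$. After multiplying $X$ by a complex number, we may assume that $z+\DD X\subset\Omega$ and $z+X\in\partial\Omega$. The function $k:=K(\cdot,z)/K(z)^{1/2}$ has norm one, and \eqref{cauchy} with $h=k$ says that $|\partial_X\log K(z)|\le4n$. It remains to show that $B(z;X)\ge1/2$. Choose a complex affine function $\ell$ with $\ell(z+X)=0$ and $\Real\ell>0$ on $\Omega$, and put $b:=(\ell-\ell(z))/(\ell+\overline{\ell(z)})$. Then $|b|<1$ on $\Omega$ and $b(z)=0$. Taking $h=bk$ in \eqref{extremal}, we get
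\[
B(z;X)\ge|\partial_Xb(z)|=\frac{|\ell(z)|}{2\Real\ell(z)}\ge\frac12 . \qedhere
\]
\end{proof}

The operator $\dbar$ is taken in the sense of distributions. A locally integrable function $u$ with $\dbar u$ locally bounded has a continuous representative, by the Bochner--Martinelli formula, and we always use that one. A domain $D$ is called circular with center $a\in D$ if $e^{i\theta}(D-a)=D-a$ for all real $\theta$.

\begin{pro}[Mean value inequality]\label{key}
Let $\Omega\subset\CC^n$ be a bounded convex domain, and let $D\subset\Omega$ be a convex circular domain with center $a$. Let $u$ be continuous on $\Omega$ with $\|\dbar u\|_{g,\infty}<\infty$, and let $H$ be holomorphic on $D$ with $H,\,uH\in L^1(D)$. Then \eqref{mean} holds.
\end{pro}

\begin{proof}
We may assume that $a=0$ and $\|\dbar u\|_{g,\infty}\le1$. The formula
$$
\sigma(S):=v(\{t\zeta:\zeta\in S,\ 0<t<1\})/v(D)
$$
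defines a probability measure on $\partial D$ that is invariant under $\zeta\mapsto e^{i\theta}\zeta$. Integration in polar coordinates reads
\begin{equation}\label{polar}
\frac1{v(D)}\int_DF\,dv=\int_0^1M_F(s)\,d(s^{2n}),\qquad M_F(s):=\int_{\partial D}F(s\zeta)\,d\sigma_\zeta .
\end{equation}
For $F\in C^1(D)$ and $0<s<1$, apply the Cauchy--Pompeiu formula to $\lambda\mapsto F(\lambda\zeta)$ at the center of the disc $|\lambda|<s$, and integrate in $\zeta$. By the invariance of $\sigma$,
\begin{equation}\label{pompeiu}
M_F(s)-F(0)=2\int_0^s\int_{\partial D}(\dbar_\zeta F)(t\zeta)\,d\sigma_\zeta\,dt .
\end{equation}
This also holds for $F=uH$. Indeed, on $s\overline D$ the mollifications of $F$ converge uniformly, their $\dbar$-derivatives converge boundedly almost everywhere, and Lebesgue null sets are null for $d\sigma\,dt$ by \eqref{polar}.

For $\zeta\in\partial D$ and $0<t<1$, the disc $t\zeta+(1-t)\DD\zeta$ lies in $D$. Hence $B(t\zeta;\zeta)\le4n/(1-t)$ by Lemma \ref{metric}(i). Since $\dbar(uH)=H\dbar u$, formula \eqref{pompeiu} gives
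$$
|M_{uH}(s)-u(0)H(0)|\le 8n\int_0^s\frac{M_{|H|}(t)}{1-t}\,dt .
$$
Integrating against $d(s^{2n})$, we obtain
$$
\Big|\frac1{v(D)}\int_DuH\,dv-u(0)H(0)\Big|
\le 8n\int_0^1\frac{1-t^{2n}}{1-t}\,M_{|H|}(t)\,dt
\le 16n^2\int_0^1M_{|H|}(t)\,dt .
$$
Finally, $|H|$ is subharmonic on each disc $\DD\zeta$, so $M_{|H|}$ is nondecreasing. Therefore
\[
\int_0^1M_{|H|}(t)\,dt\le\int_0^1M_{|H|}\big(t^{1/(2n)}\big)\,dt=\frac1{v(D)}\int_D|H|\,dv . \qedhere
\]
\end{proof}

\section{Pointwise estimates}

Solutions are supplied by the theorem of Donnelly and Fefferman \cite{DF}, in the following standard form (see \cite{Be01, Bl}). The norm $|\cdot|_{i\partial\dbar\phi}$ is defined like $|\cdot|_g$, with $\phi$ in place of $\log K$.

\begin{theorem}[Donnelly--Fefferman]\label{DF}
There is an absolute constant $C_0$ with the following property. Let $\psi$ be plurisubharmonic on a bounded pseudoconvex domain $\Omega$, and let $\phi$ be smooth and strictly plurisubharmonic on $\Omega$ with $|\dbar\phi|_{i\partial\dbar\phi}\le1$. If $f$ is a $\dbar$-closed $(0,1)$-form with locally square integrable coefficients, then $\dbar u_0=f$ has a solution with
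$$
\int_\Omega|u_0|^2e^{-\psi}\,dv\le C_0\int_\Omega|f|^2_{i\partial\dbar\phi}\,e^{-\psi}\,dv,
$$
provided that the right side is finite.
\end{theorem}

When $\Omega$ is convex, Lemma \ref{metric}(ii) allows the choice $\phi=(8n)^{-2}\log K$, and the estimate gives
\begin{equation}\label{L2}
\int_\Omega|u_0|^2e^{-\psi}\,dv\le 64n^2C_0\,\|f\|_{g,\infty}^2\int_\Omega e^{-\psi}\,dv .
\end{equation}
The case $\psi=0$ shows that the canonical solution $u=u_0-P[u_0]$ exists whenever $f$ is $\dbar$-closed and $\|f\|_{g,\infty}<\infty$.

\subsection{Symmetric domains}

The polydisc and the Cartan classical domains are bounded, convex and circular with center $0$, and their automorphism groups are transitive. The same is true of every bounded symmetric domain in its circular realization \cite{Lo}. We use no other property of these domains.

\begin{theorem}\label{symmetric}
Let $\Omega\subset\CC^n$ be a bounded convex circular domain with center $0$ whose automorphism group is transitive. Then the conclusion of Theorem \ref{main} holds with $C=16n^2$.
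\end{theorem}

\begin{proof}
Let $u$ be the canonical solution and let $a\in\Omega$. Choose an automorphism $\varphi$ with $\varphi(0)=a$, and put $J:=\det\varphi'$. The average over $\Omega$ of any $h\in A^2(\Omega)$ is $h(0)$, so $K(0,\cdot)=1/v(\Omega)$. The transformation rule $K(a,\varphi(z))J(0)\overline{J(z)}=K(0,z)$ now shows that
$$
H(z):=K(a,\varphi(z))\,|J(z)|^2=\frac{J(z)}{v(\Omega)J(0)} .
$$
Thus $H$ is holomorphic and $v(\Omega)H(0)=1$. The substitution $w=\varphi(z)$ gives
$$
\int_\Omega(u\circ\varphi)H\,dv=P[u](a)=0,\qquad \int_\Omega|H|\,dv=\int_\Omega|K(a,w)|\,dv_w,
$$
and both integrals converge absolutely because $u,\,K(a,\cdot)\in L^2(\Omega)$. Since $\varphi$ is an isometry of $g$, we have $\|\dbar(u\circ\varphi)\|_{g,\infty}=\|f\|_{g,\infty}$. Proposition \ref{key}, applied to $u\circ\varphi$ and $H$ on $D=\Omega$ with center $0$, is therefore exactly \eqref{pointwise}.
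\end{proof}

\subsection{Strictly convex domains}

From now on, $C$ and $c$ denote positive constants that depend only on $\Omega$ and may change from line to line. We quote Kerzman's theorem \cite{Ke} together with Fefferman's expansion \cite{Fe}, the latter in the form given by Boutet de Monvel and Sj\"ostrand \cite{BS}.

\begin{theorem}[\cite{Ke, Fe, BS}]\label{expansion}
Let $\Omega\subset\CC^n$ be a smoothly bounded strictly pseudoconvex domain, and let $\Delta:=\{(p,p):p\in\partial\Omega\}$. Then $K$ extends smoothly to $(\Omegabar\times\Omegabar)\setminus\Delta$. Moreover, there are $F,G,\Phi\in C^\infty(\Omegabar\times\Omegabar)$ such that $F$ has no zeros on $\Delta$, $r(z):=\Phi(z,z)$ is a defining function that is positive on $\Omega$, and
$$
\Real\Phi>0,\qquad K=F\,\Phi^{-n-1}+G\log\Phi
$$
at all points of $\Omega\times\Omega$ near $\Delta$.
\end{theorem}

Only two rough consequences are needed.

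\begin{lem}\label{rough}
Let $\Omega$ be as in Theorem \ref{expansion}, let $a\in\Omega$, and put $H:=K(\cdot,a)$.
\begin{enumerate}[label=(\roman*)]
\item In the Euclidean norm, $|\partial H|\le C(1+|H|^2)$ on $\Omega$.
\item There is a convex circular domain $D\subset\Omega$ with center $a$ such that $v(D)H(a)\ge c$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Phi=0$ and $F\ne0$ on $\Delta$, in a fixed neighborhood of $\Delta$ we have
$$
|K|\ge c|\Phi|^{-n-1}\quad\text{and}\quad|\partial_zK|\le C|\Phi|^{-n-2}\le C|K|^2 .
$$
Outside this neighborhood, $\partial_zK$ is bounded. This proves (i). It also gives $H(a)\ge c\,r(a)^{-n-1}$ for $a$ near $\partial\Omega$, and hence for all $a\in\Omega$.

Extend $r$ smoothly to $\CC^n$ so that it is negative off $\Omegabar$ and constant near infinity. By Taylor's theorem, $r(a+X)\ge r(a)-2|\partial_Xr(a)|-A|X|^2$, where $A>0$ depends only on $\Omega$. So $\Omega$ contains the convex circular domain
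$$
D:=\{a+X : 2|\partial_Xr(a)|+A|X|^2<r(a)\}.
$$
Choose orthonormal coordinates in which $\partial_Xr(a)$ is a multiple of $X_1$. Then $D$ contains a polydisc with radii $c\,r(a),\ c\,r(a)^{1/2},\dots,c\,r(a)^{1/2}$. Thus $v(D)\ge c\,r(a)^{n+1}$, which proves (ii).
\end{proof}

\begin{theorem}\label{convex}
The conclusion of Theorem \ref{main} holds on every smoothly bounded strictly convex domain $\Omega$.
\end{theorem}

\begin{proof}
We may assume that $\|f\|_{g,\infty}=1$. Fix $a\in\Omega$, take $H$ and $D$ from Lemma \ref{rough}, and put $W:=(1+|H|^2)^{1/2}$. By Lemma \ref{rough}(i),
$$
i\partial\dbar\log W=\frac{i\,\partial H\wedge\overline{\partial H}}{2(1+|H|^2)^2}\le C\,i\partial\dbar|z|^2 .
$$
Hence $\psi:=C|z|^2-\log W$ is plurisubharmonic, and $cW\le e^{-\psi}\le W$. By \eqref{L2}, there is a solution to $\dbar u_0=f$ with $\int_\Omega|u_0|^2W\,dv\le C\int_\Omega W\,dv<\infty$. The Cauchy--Schwarz inequality then gives
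\begin{equation}\label{L1}
\int_\Omega|u_0H|\,dv\le\int_\Omega|u_0|\,W\,dv\le C\int_\Omega W\,dv\le C\int_\Omega|H|\,dv,
\end{equation}
where the last step uses $W\le1+|H|$ and $1=P[1](a)\le\int_\Omega|H|\,dv$.

Since $W\ge1$, we have $u_0\in L^2(\Omega)$, so the canonical solution is $u=u_0-P[u_0]$. Clearly $|P[u_0](a)|\le\int_\Omega|u_0H|\,dv$. By Lemma \ref{rough}(ii) and Proposition \ref{key},
$$
c\,|u_0(a)|\le v(D)H(a)\,|u_0(a)|\le\int_\Omega|u_0H|\,dv+16n^2\int_\Omega|H|\,dv .
$$
These two bounds and \eqref{L1} yield $|u(a)|\le C\int_\Omega|H|\,dv$, which is \eqref{pointwise}.
\end{proof}

Theorem \ref{main} is now proved.

\bigskip

\noindent{\bf Remark.}

In the proofs of Proposition \ref{key}, of \eqref{L2} and of Theorem \ref{convex}, the convexity of $\Omega$ (as opposed to strict pseudoconvexity) enters only through Lemma \ref{metric}. That lemma is known on every smoothly bounded strictly pseudoconvex domain, with constants depending on the domain. Part (i) holds because the Bergman and Kobayashi metrics are comparable there \cite{Di, Gr}, and part (ii) is a result of Donnelly \cite{Do}. Consequently, \eqref{pointwise} holds for the canonical solution on all such domains. There the integral in \eqref{pointwise} grows like $\log K(a)$. In \cite[Section 3]{DLT}, this rate is obtained for a solution that need not be canonical, and the bound given for the canonical solution is of order $(\log K(a))^2$.

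\begin{thebibliography}{99}
\small

\bibitem{Af} A. Affane, \emph{Formules de repr\'esentation int\'egrale pour les domaines de Cartan}, Doc. Math. \textbf{5} (2000), 1--13.

\bibitem{Be97} B. Berndtsson, \emph{Uniform estimates with weights for the $\bar\partial$-equation}, J. Geom. Anal. \textbf{7} (1997), 195--215.

\bibitem{Be01} B. Berndtsson, \emph{Weighted estimates for the $\bar\partial$-equation}, in Complex Analysis and Geometry (Columbus, OH, 1999), de Gruyter, Berlin, 2001, 43--57.

\bibitem{Bl} Z. B\l ocki, \emph{A note on the H\"ormander, Donnelly--Fefferman, and Berndtsson $L^2$-estimates for the $\bar\partial$-operator}, Ann. Polon. Math. \textbf{84} (2004), 87--91.

\bibitem{BS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\"o}, Ast\'erisque \textbf{34--35} (1976), 123--164.

\bibitem{Ch} P. Charpentier, \emph{Formules explicites pour les solutions minimales de l'\'equation $\bar\partial u=f$ dans la boule et dans le polydisque de $\mathbb C^n$}, Ann. Inst. Fourier (Grenoble) \textbf{30} (1980), no. 4, 121--154.

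\bibitem{Di} K. Diederich, \emph{Das Randverhalten der Bergmanschen Kernfunktion und Metrik in streng pseudo-konvexen Gebieten}, Math. Ann. \textbf{187} (1970), 9--36.

\bibitem{DLT} R. X. Dong, S.-Y. Li and J. N. Treuer, \emph{Sharp pointwise and uniform estimates for $\bar\partial$}, Anal. PDE \textbf{16} (2023), 407--431. Numbering follows arXiv:1911.12072.

\bibitem{Do} H. Donnelly, \emph{$L_2$ cohomology of pseudoconvex domains with complete K\"ahler metric}, Michigan Math. J. \textbf{41} (1994), 433--442.

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. (2) \textbf{118} (1983), 593--618.

\bibitem{Fe} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. \textbf{26} (1974), 1--65.

\bibitem{Gr} I. Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\mathbb C^n$ with smooth boundary}, Trans. Amer. Math. Soc. \textbf{207} (1975), 219--240.

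\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Amer. Math. Soc., Providence, RI, 1963.

\bibitem{IY} H. Ishi and S. Yamaji, \emph{Some estimates of the Bergman kernel of minimal bounded homogeneous domains}, J. Lie Theory \textbf{21} (2011), 755--769.

\bibitem{JP} M. Jarnicki and P. Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed., de Gruyter, Berlin, 2013.

\bibitem{Ke} N. Kerzman, \emph{The Bergman kernel function. Differentiability at the boundary}, Math. Ann. \textbf{195} (1972), 149--158.

\bibitem{Lo} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, Mathematical Lectures, University of California, Irvine, 1977.

\bibitem{Mc} J. D. McNeal, \emph{Invariant metric estimates for $\bar\partial$ on some pseudoconvex domains}, Ark. Mat. \textbf{39} (2001), 121--136.

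\bibitem{NP} N. Nikolov and P. Pflug, \emph{Estimates for the Bergman kernel and metric of convex domains in $\mathbb C^n$}, Ann. Polon. Math. \textbf{81} (2003), 73--78.

\bibitem{NT} N. Nikolov and M. Trybu\l a, \emph{The Kobayashi balls of ($\mathbb C$-)convex domains}, Monatsh. Math. \textbf{177} (2015), 627--635.

\bibitem{Ran} R. M. Range, \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}, Springer, New York, 1986.

\bibitem{SV} A. Schuster and D. Varolin, \emph{New estimates for the minimal $L^2$ solution of $\bar\partial$ and applications to geometric function theory in weighted Bergman spaces}, J. Reine Angew. Math. \textbf{691} (2014), 173--201.

\bibitem{Sib} N. Sibony, \emph{Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\bar\partial u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee}, Invent. Math. \textbf{62} (1980), 235--242.

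\bibitem{Zi} A. Zimmer, \emph{Compactness of the $\bar\partial$-Neumann problem on domains with bounded intrinsic geometry}, J. Funct. Anal. \textbf{281} (2021), 108992.

\end{thebibliography}

\end{document}
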